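\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mypar}[1]{\vspace{0.1in}\noindent{\bf #1.}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Quantizing memoryless sources with a random time-invariant trellis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\mypar{Abstract} We study lossy compression by a shift register and a lookup table, where the table is filled at random once and then reused at every time step. Mao, Gray and Linder proposed these codes in 2011, and it has remained open whether they achieve the distortion-rate function. We prove that they do, under squared error, for every i.i.d.\ real source with an exponential moment. We also find the gap exactly. For a table with $N$ entries it equals $(\gamma/\lambda+o(1))/\log^2N$ with probability one, where $-\lambda$ is the slope of the rate-distortion function and $\gamma$ is the exponential cost of keeping one Brownian motion close to another. For Gaussian sources we bound $\gamma$ in closed form within a factor of two. We further show that the same decoder, driven by fair coins, is an asymptotically optimal rate-constrained simulator of the source, again with a gap of order $1/\log^2N$. The proofs classify the paths of the trellis by type and compare the entropy of a type with its cost. Making this comparison on every time interval accounts for the dependence between paths.

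\mypar{Keywords} Trellis source coding, sliding-block code, random permutation code, rate-distortion function, method of types, rate-constrained simulation, small deviations.

\section{Introduction}

Imagine a decoder that stores the last $L$ symbols it has received, uses them as an address in a table of real numbers, and outputs the number it finds there. The possible outputs are the label sequences of the walks on a de Bruijn graph. Given a source sequence, the encoder finds the closest of them with the Viterbi algorithm. Suppose that the table is not designed at all: we write down the quantiles of Shannon's optimal reproduction distribution and shuffle them. The question is how close this code comes to the distortion-rate function as $L$ grows.

This is the random permutation trellis code of Mao, Gray and Linder~\cite{MGL}. It has recently become a practical tool for quantizing the weights of large language models~\cite{QTIP},~\cite{Balin}, because each weight is decoded from a short window of bits, by the same rule at every position. The reuse of one rule is also what places the code outside the classical random coding theorems.

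\mypar{Related literature} Viterbi and Omura~\cite{VO} showed that random trellis codes achieve the rate-distortion function for bounded distortion measures. Their ensemble is time-varying, with new labels drawn at every step. Gray~\cite{Gray77} proved that good time-invariant trellis codes exist, but his argument does not concern a randomly filled table. Reference~\cite{Merhav} analyzes random tree codes as directed polymers.

The works closest to ours are~\cite{MGL} and~\cite{Balin}. Reference~\cite{MGL} derives necessary conditions for asymptotic optimality, in source coding and in rate-constrained simulation, and verifies some of them for the random permutation code. It supports the code by experiments and anticipates a coding theorem. Reference~\cite[App.~B.3]{Balin}, from November 2026, reports that no such theorem has appeared, and that even the necessary conditions on joint distributions are open.

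Our method resembles one used for a different problem. To bound the error exponent for detecting a random walk on a graph, Bajovi\'c, Moura and Vukobratovi\'c~\cite{BMV}, building on~\cite{AL}, replace the observations along different walks by independent copies and sort the walk-observation pairs into types. By Markov's inequality, a type is absent if its large deviations cost exceeds its entropy. By Chebyshev's inequality, a type whose cost is below its entropy occurs about as often as expected. Slepian's lemma then yields a one-sided bound for the dependent model.

Several other ingredients have precedents. Corrections of order $1/\log^2N$ were predicted for selection among $N$ particles in~\cite{BD} and proved for branching random walks in~\cite{BG}. Moment computations over paths whose partial sums have range at most $\log N$ appear in~\cite{DSW}, for cycles in a randomly weighted complete graph. Brownian constants of the kind we obtain are studied in~\cite{DL},~\cite{Lv}. For simulation we use soft covering~\cite{Cuff}, and a feedback rule similar to the buffer control in~\cite{TGT},~\cite{BerryG}.

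\mypar{Contributions} We prove the coding theorem anticipated in~\cite{MGL}, for both source coding and simulation. For source coding we determine the gap to the distortion-rate function, including its leading constant. For simulation we determine its order. The results hold for almost every table, and they extend to tables generated from a number of random bits polynomial in $L$.

A comparison with independent paths, as in~\cite{BMV}, can only show that a trellis is no better than Shannon's random code, whereas a coding theorem needs the opposite inequality. We obtain it by requiring the cost of a type to stay below its entropy on \emph{every} time interval. We prove that such types occur in the time-invariant trellis as often as they would among independent paths. In the other direction, the best path must obey the same constraints, and the price of obeying them is the gap.

\mypar{Paper organization} Section~\ref{sec-setup} describes the codes. Section~\ref{sec-types} introduces interval types and states the covering theorem for them. Section~\ref{sec-main} states and proves the main result, and Section~\ref{sec-cover} proves the covering theorem. Section~\ref{sec-gamma} studies the constant $\gamma$, and Section~\ref{sec-concl} concludes. Auxiliary lemmas are proved in the Appendix.

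\mypar{Notation} Logarithms are natural, and $x^m=(x_1,\dots,x_m)$. We write $\osc_I$ for the maximum minus the minimum over an interval $I$, and $|\mathcal E|$ for the Lebesgue measure of a set $\mathcal E\subseteq(0,1)$. A sequence is \emph{negligible} if it is $O(L^{-\alpha})$ for every $\alpha$. Constants $C,C_\alpha$ do not depend on $L$ and may change from line to line. The subscripts in $\E_X$ and $\E_U$ indicate averaging over the source only and over the code only.

\section{Problem setup}
\label{sec-setup}

The source $X_1,X_2,\dots$ is i.i.d.\ with law $P$ on $\mathbb R$, and $\E e^{c|X_1|}<\infty$ for some $c>0$. This includes Gaussian, uniform and Laplacian sources. We fix an integer $b\ge2$ and the rate $R=\log b$. We denote by $D$ the value at $R$ of the squared error distortion-rate function, and we assume that $D>0$.

Let $E=\{0,\dots,b-1\}^L$ be the set of \emph{windows}, and put
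\[
N=|E|=b^L,\qquad \ell=\log N=LR.
\]
A \emph{table} is a map $g:E\to\mathbb R$. A \emph{path} of length $m$ is a word $z\in\mathcal Z_m=\{0,\dots,b-1\}^{m+L-1}$, and its $t$-th window is $e_t(z)=(z_t,\dots,z_{t+L-1})$.

\mypar{Performance measures} With Viterbi encoding, the table $g$ has distortion
\[
\mathsf D(g)=\lim_{m\to\infty}\mathsf D_m(g),\qquad
\mathsf D_m(g)=\frac1m\,\E_X\min_{z\in\mathcal Z_m}\sum_{t=1}^m\big(X_t-g(e_t(z))\big)^2 .
\]
The sequence $m\mathsf D_m(g)$ is superadditive, so the limit exists and equals the supremum.

In rate-constrained simulation the register is fed with i.i.d.\ uniform symbols $Z_t$. The performance measure $\bar\rho(g)$ is the infimum of $\E(X_1-\hat X_1)^2$ over all stationary couplings of the source with the process $\hat X_t=g(e_t(Z))$; see~\cite{GNS},~\cite{MGL}. Let $\bar\rho_m(g)$ be the smallest mean distortion per letter over all couplings of $X^m$ with a uniform path in $\mathcal Z_m$. With $r_m=2L(\E X_1^2+\|g\|_\infty^2)/m$, we have
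\begin{equation}\label{eq-blocks}
\mathsf D_m(g)\le\mathsf D(g)\le\mathsf D_m(g)+r_m,\qquad
\mathsf D(g)\le\bar\rho(g)\le\bar\rho_m(g)+r_m .
\end{equation}
For the two bounds involving $r_m$, concatenate words of $\mathcal Z_m$ and bound the cost of each of the $L-1$ windows at a junction by $2X_t^2+2\|g\|_\infty^2$. In the second bound the words are independent, and a uniform time shift makes the coupling stationary. Finally, $\mathsf D\le\bar\rho$ because $\hat X^m$ is always the label sequence of a path.

\mypar{Optimal test channel} We use the following standard description of the solution to the rate-distortion problem.

\begin{lemma}[\cite{Csiszar}; see also~\cite{MGL}]\label{lem-rd}
There exist $\lambda>0$ and a law $Q$ on $\mathbb R$ with the following properties. Let
\[
\Lambda(x)=\int e^{-\lambda(x-y)^2}Q(dy),\qquad w(x,y)=\frac{e^{-\lambda(x-y)^2}}{\Lambda(x)} .
\]
Then $\Pi(dx,dy)=w(x,y)P(dx)Q(dy)$ has marginals $P$ and $Q$, it satisfies $\E_\Pi(X-Y)^2=D$ and $\E_\Pi\log w=R$, and
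\begin{equation}\label{eq-kkt}
\int w(x,y)P(dx)\le1\quad\text{for every }y\in\mathbb R .
\end{equation}
\end{lemma}

Here $Q$ is an optimal reproduction law and $-\lambda$ is the slope of the rate-distortion function at $D$. We denote the quantile function of $Q$ by $q:(0,1)\to\mathbb R$. Put $\xi=\log w-R$, which has mean zero under $\Pi$, and split its variance as
\[
\sigma^2=\sigma_1^2+\sigma_2^2,\qquad \sigma_1^2=\mathrm{Var}\,\E_\Pi[\xi\,|\,X],\qquad\sigma_2^2=\E\,\mathrm{Var}_\Pi(\xi\,|\,X).
\]

\begin{lemma}\label{lem-psi}
\begin{enumerate}
\item The law $Q$ has an exponential moment, and $|\xi(x,y)|\le C(1+x^2+y^2)$.
\item There is a function $\psi$ with $|\psi|\le1$ such that $\int\psi w\,P(dx)=0$ for all $y$, $\int\psi w\,Q(dy)=0$ for all $x$, and $\kappa:=\E_\Pi[\psi\xi]>0$. In particular, $\sigma_2>0$.
\end{enumerate}
\end{lemma}

\mypar{Random tables} All tables are independent of the source. Tables for different $L$ may depend on each other arbitrarily.

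\begin{definition}\label{def-adm}
A sequence of random tables $g_L$ is \emph{admissible} if there are a negligible sequence $\tau_L>0$ and, for each $L$, \emph{seeds} $(U_e)_{e\in E}$ such that:
\begin{enumerate}
\item the seeds are uniform on $(0,1)$, and any collection of at most $L^7$ of them is independent;
\item almost surely, for all large $L$ and all $e$, we have $g_L(e)=q(U'_e)$ for some $U_e'\in[N^{-3},1-N^{-3}]$ with $|U'_e-U_e|\le\tau_L$.
\end{enumerate}
\end{definition}

The definition covers three ensembles.
\begin{itemize}
\item \emph{Independent labels.} Take i.i.d.\ seeds and $U'_e=U_e$.
\item \emph{The random permutation code of~\cite{MGL}.} Here $g(e)=q((\varpi(e)-\frac12)/N)$ for a uniform bijection $\varpi:E\to\{1,\dots,N\}$. Realize $\varpi(e)$ as the rank of $U_e$ among i.i.d.\ seeds. By the Dvoretzky--Kiefer--Wolfowitz inequality and the Borel--Cantelli lemma, we may take $\tau_L=2N^{-1/3}$.
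\item \emph{Hashed labels.} If $b$ is a power of two, identify $E$ with the field of order $N$. Evaluate a uniformly random polynomial of degree less than $L^7$ at $e$, and keep $\lceil\log^2L\rceil$ bits of the value. These bits specify a dyadic interval. Let $U'_e$ be its midpoint and $U_e$ an independently chosen uniform point in it.
\end{itemize}

The next lemma lets us treat all admissible tables at once.

\begin{lemma}\label{lem-reduce}
For an admissible sequence there are deterministic sets $\mathcal E=\mathcal E_L\subset(0,1)$ of negligible measure and tables $\hat g_L$ such that, almost surely for large $L$, $\|\hat g_L-g_L\|_\infty\le\sqrt{\tau_L}$ and
\begin{equation}\label{eq-reduced}
\|\hat g_L\|_\infty\le C\ell,\qquad \hat g_L(e)=q(U_e)\ \text{ whenever }U_e\notin\mathcal E .
\end{equation}
\end{lemma}

Lemmas~\ref{lem-psi} and~\ref{lem-reduce} are proved in Appendix~A.

\mypar{A first lower bound} Define the \emph{score} of a path by $V_t(z)=\sum_{k\le t}\xi(X_k,g(e_k(z)))$. Since $\xi(x,y)=-\lambda(x-y)^2-\log\Lambda(x)-R$ and $-\E\log\Lambda(X_1)=R+\lambda D$,
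\begin{equation}\label{eq-score}
\lambda m\,(\mathsf D_m(g)-D)=-\E_X\max_zV_m(z).
\end{equation}
By~\eqref{eq-kkt}, $\E_X\sum_ze^{V_m(z)}\le N$. Jensen's inequality gives $\E_X\max_zV_m(z)\le\ell$, and so $\mathsf D(g)\ge D$ for every table. Our task is to find the rate at which the best score decreases.

\section{Interval types}
\label{sec-types}

Write $U_z=(U_{e_1(z)},\dots,U_{e_m(z)})$ for the seeds along a path. We describe the kind of path we are looking for by a law for these seeds, together with a set on which that law concentrates.

\begin{definition}
An \emph{interval type} is a pair $(f,G)$, where $f(u^m)=\prod_{t=1}^mf_t(u_t|u^{t-1})$ is a product of conditional probability densities on $(0,1)$ and $G\subseteq(0,1)^m$ is measurable. For $0\le s<t\le m$, the \emph{cost} and the \emph{entropy} of the interval $(s,t]$ are
\[
J_{s,t}(u^m)=\sum_{k=s+1}^t\log f_k(u_k|u^{k-1}),\qquad H_{s,t}=(t-s)R+\ell .
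\]
The type is \emph{$\epsilon$-feasible} if $J_{s,t}\le H_{s,t}-\epsilon\ell$ on $G$ for all $s<t$.
\end{definition}

The name entropy reflects the fact that there are $e^{H_{s,t}}/b$ paths on the interval $(s,t]$. The feasibility condition of~\cite{BMV} corresponds to the single interval $(0,m]$. To check all intervals at once we use the \emph{balance}
\begin{equation}\label{eq-balance}
\Sigma_t=J_{0,t}-tR,\qquad\Sigma_0=0 .
\end{equation}
If $\max_t|\Sigma_t|\le(1-\epsilon)\ell/2$ on $G$, then the type is $\epsilon$-feasible.

Call a path \emph{generic} if no subword of length $r=\lceil\sqrt L\rceil$ occurs in it twice. The normalized count of paths of type $(f,G)$ is
\begin{equation}\label{eq-Phi}
\Phi=\frac1{|\mathcal Z_m|}\sum_{z\text{ generic}}(f1_G)(U_z).
\end{equation}

\begin{theorem}\label{thm-cover}
For every $\epsilon>0$ there is a negligible sequence $\delta_L$ such that, for all large $L$, all $m\le L^7/2$ and every $\epsilon$-feasible type,
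\[
\E_U(\Phi-1)^2\le\int_{G^c}f+\delta_L .
\]
\end{theorem}

In particular, the right-hand side bounds the probability that no path has its seeds in $G$. The proof is given in Section~\ref{sec-cover}.

\section{The gap to the distortion-rate function}
\label{sec-main}

Let $W,W'$ be independent standard Brownian motions and let $S=\sigma_1W+\sigma_2W'$. Define
\begin{equation}\label{eq-gamma}
\phi(T)=-\E\log\Prob\big(\osc_{[0,T]}S\le1\,\big|\,W\big),\qquad\gamma=\lim_{T\to\infty}\frac{\phi(T)}T .
\end{equation}
Section~\ref{sec-gamma} shows that the limit exists and that
\begin{equation}\label{eq-gamma-bounds}
\frac{\pi^2\sigma^2}2\le\gamma\le\frac{\pi^2\sigma^4}{2\sigma_2^2}.
\end{equation}

\begin{theorem}\label{thm-main}
For every admissible sequence of tables, and in particular for the random permutation code, the following hold with probability one.
\begin{enumerate}
\item Source coding:
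\[
\mathsf D(g_L)=D+\frac{\gamma/\lambda+o(1)}{\log^2N}.
\]
\item Simulation: for a finite constant $C$ that depends only on $P$, $Q$ and $b$, and for all large $L$,
\[
D+\frac{\gamma/\lambda-o(1)}{\log^2N}\le\bar\rho(g_L)\le D+\frac C{\log^2N}.
\]
\end{enumerate}
\end{theorem}

We discuss the result in Subsection~\ref{sub-interp} and prove it in Subsection~\ref{sub-proof}.

\subsection{Interpretations and an application example}
\label{sub-interp}

\mypar{Interpretation through interval types} Shannon's test channel suggests the type $f_t=w(x_t,q(u_t))$. Its cost per letter is $R$ on average, so it is on the boundary of feasibility over the whole horizon. Its balance, however, is a centered random walk, which violates the interval constraints after about $\ell^2$ steps. The best path therefore follows this walk conditioned to stay in a band of width $\ell$. The part of the fluctuations that is caused by the source, represented by $W$, is given to the encoder. The encoder can act only on the remaining part, represented by $W'$. Conditioning costs $\gamma/\ell^2$ nats per letter, and division by $\lambda$ converts nats to distortion.

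\mypar{Complexity} The Viterbi algorithm takes $O(N)$ operations per letter. By Theorem~\ref{thm-main}, as $\delta\to0$, a random table reaches distortion $D+\delta$ at size
\[
N=\exp\Big((1+o(1))\sqrt{\gamma/(\lambda\delta)}\Big).
\]

\mypar{Application example: Gaussian weights} In~\cite{QTIP}, weights are rotated so that they resemble an i.i.d.\ Gaussian source and are then trellis coded. For a standard Gaussian source, $D=b^{-2}$, $\lambda=1/(2D)$, $Q=\mathcal N(0,1-D)$ and $\xi=X^2/2-(X-Y)^2/(2D)$. The variables $X$ and $(X-Y)/\sqrt D$ are standard normal with correlation $\sqrt D$. Hence $\sigma^2=1-D$ and $\sigma_2^2=(1-D^2)/2$, and we obtain
\[
\frac{\mathsf D(g_L)}D=1+\frac{2\gamma+o(1)}{\log^2N},\qquad
\pi^2(1-D)\le2\gamma\le\frac{2\pi^2(1-D)}{1+D}.
\]
At one bit per letter the distortion is $\frac14+(c+o(1))/L^2$, with $3.85\le c\le6.17$. The hashed ensemble has the same asymptotic performance, although its decoder stores only a polynomial and $L^{O(\log L)}$ quantiles.

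\subsection{Proof of Theorem~\ref{thm-main}}
\label{sub-proof}

By Minkowski's inequality, $\sqrt{\mathsf D(g)}$ and $\sqrt{\bar\rho(g)}$ are $1$-Lipschitz in $g$ for the supremum norm. By Lemma~\ref{lem-reduce}, we may therefore assume that $g=g_L$ satisfies~\eqref{eq-reduced}. Fix $T>2$ and $\epsilon\in(0,1/40)$, and put
\[
n=\lceil T\ell^2\rceil,\qquad M=L^4,\qquad m=Mn .
\]
We divide $\{1,\dots,m\}$ into $M$ consecutive \emph{segments} of length $n$. Since $m$ is of order $L^6$, Theorem~\ref{thm-cover} applies, and $r_m=O(\ell^{-3})$ in~\eqref{eq-blocks}. All parameters below tend to their limits along countable sets, so the null sets can be combined.

We need three lemmas. The first two are proved in Appendix~B, and the third in Section~\ref{sec-gamma}.

\begin{lemma}\label{lem-inv}
Let $(X_t,Y_t)$ be i.i.d.\ with law $\Pi$. Let $V^{(\ell)}\in C[0,T]$ interpolate linearly the points $\big(Tt/n,\ \ell^{-1}\sum_{k\le t}\xi(X_k,Y_k)\big)$, $0\le t\le n$. Take finitely many Borel sets $\mathcal A_i\subseteq C[0,T]$ with $\Prob(S\in\partial\mathcal A_i)=0$. Then the variables $\Prob(V^{(\ell)}\in\mathcal A_i\,|\,X^n)$ converge jointly in law to $\Prob(S\in\mathcal A_i\,|\,W)$.
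\end{lemma}

\begin{lemma}\label{lem-drift}
Let $(\Gamma_t)$ be an adapted process with $\Gamma_0=0$, whose increments have conditional absolute moments of each order bounded by fixed constants. Let $a\ge0$ and $0<\mu\le1$. Suppose that the conditional mean of $\Gamma_{t+1}-\Gamma_t$ is at most $-\mu$ when $\Gamma_t>a$, and at least $\mu$ when $\Gamma_t<-a$. Then, for every $\alpha\ge1$, every $h\ge h_0$ and every set $I$ of at most $\lceil h/\mu\rceil$ consecutive times,
\[
\Prob\Big(\max_{t\in I}|\Gamma_t|\ge a+h\Big)\le C_\alpha(\mu h)^{-\alpha}.
\]
Here $h_0$ depends only on the moment bounds, and $C_\alpha$ only on these bounds and $\alpha$.
\end{lemma}

\begin{lemma}\label{lem-pin}
Let $\mathcal A^\pm=\{v\in C[0,T]:\ \max|v|\le\frac12-7\epsilon,\ \pm v(T)\in[\epsilon,3\epsilon]\}$. Then
\[
\phi_*(T):=-\E\log\min_\pm\Prob(S\in\mathcal A^\pm\,|\,W)\le\frac{\gamma T}{(1-18\epsilon)^2}+C_\epsilon,
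\]
where $C_\epsilon$ does not depend on $T$.
\end{lemma}

We also need a way to move the balance. Let $\theta_t\in[-\frac12,\frac12]$ be a function of $(x^{t-1},u^{t-1})$. The corresponding \emph{steered law} of $(x^m,u^m)$ is $f_x(u^m)\,P^m(dx^m)\,du^m$, where
\begin{equation}\label{eq-steer}
f_x(u^m)=\prod_{t=1}^m w(x_t,q(u_t))\,(1+\theta_t\psi_t),\qquad\psi_t=\psi(x_t,q(u_t)).
\end{equation}
By Lemma~\ref{lem-psi}, the $t$-th factor integrates to one in $u_t$, and to at most one in $x_t$. Under the steered law the $x_t$ are i.i.d.\ with law $P$, and each $u_t$ is uniform. With $\xi_t=\xi(x_t,q(u_t))$,
\begin{equation}\label{eq-means}
\E[\xi_t\,|\,\text{past}]=\kappa\theta_t,\qquad0\le\E[\log(1+\theta_t\psi_t)\,|\,\text{past}]\le\theta_t^2 .
\end{equation}
The second expectation is a relative entropy, and its upper bound follows from $\log(1+v)\le v$. Since $1+\theta_t\psi_t\le2$, the conditional moments of $\xi_t$ of each order are uniformly bounded. We write $V_t=\sum_{k\le t}\xi_k$. The case $\theta_t\equiv0$ is called the \emph{unsteered law}; under it the pairs $(x_t,q(u_t))$ are i.i.d.\ with law $\Pi$.

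\mypar{Lower bound for source coding} We first show that the best score stays in a band of width about $\ell$ on most segments. We then count the paths that do so.

\emph{Step 1: the interval constraints.} Let
\[
\Delta=\max_z\max_{0\le s\le t\le m}\big(V_t(z)-V_s(z)\big).
\]
There are $b^{t-s+L-1}$ paths on $(s,t]$, and each has $\E_Xe^{V_t-V_s}\le b^{-(t-s)}$ by~\eqref{eq-kkt}. Hence $\E_Xe^\Delta\le m^2N$. For large $L$ this gives $\E_X\Delta\le2\ell$, and the event $\mathcal B=\{\Delta>(1+\epsilon)\ell\}$ has probability at most $m^2N^{-\epsilon}$.

Call segment $j$ \emph{wide} for $z$ if $\osc_{[(j-1)n,jn]}V(z)>(1+2\epsilon)\ell$, and let $k(z)$ be the number of wide segments. The score always lies within $\Delta$ of its running minimum. Outside $\mathcal B$, the running minimum must therefore fall by at least $\epsilon\ell$ in each wide segment, so that $V_m(z)\le\Delta-k(z)\epsilon\ell$. Since $\Delta\ge V_m(z)$ always, we have in all cases
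\begin{equation}\label{eq-wide}
k(z)\le\frac{\Delta-V_m(z)}{\epsilon\ell}+M1_{\mathcal B}.
\end{equation}

\emph{Step 2: a weighted first moment.} Let $p_j$ be the probability, under the unsteered law and given the source letters of segment $j$, that this segment is not wide. Fix $K>0$ and define
\[
c_j=-\log(p_j+e^{-K}),\qquad\chi_j(z)=e^{c_j-K1\{j\text{ is wide for }z\}},\qquad\Xi=\sum_ze^{V_m(z)}\prod_{j=1}^M\chi_j(z).
\]
We have $\chi_j\le e^K$, and $\chi_j$ has mean at most one under the unsteered law. For each $z$, the $\E_X$-expectation of the summand equals $b^{-m}$ times a product of one factor per segment. By~\eqref{eq-kkt}, each factor is at most $e^K$, whatever the labels are. If none of the segment's seeds $u^n$ lies in $\mathcal E$, the factor equals
\[
\eta(u^n)=\E_X\Big[\chi\prod_{t=1}^nw(X_t,q(u_t))\Big],
\]
where $\chi$ is the weight of a segment with letters $X^n$ and labels $q(u_t)$. Note that $\int\eta\le1$.

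Call a segment \emph{repeating} if one of its windows has occurred at an earlier time in $z$. We bound the factor of a repeating segment by $e^K$, and that of any other segment by $\eta(u^n)+e^K1\{\text{some }u_t\in\mathcal E\}$. This gives $\E_X\Xi\le\Xi^*$, where $\Xi^*$ depends only on the seeds. The windows in the nonrepeating segments are all distinct. The bounds for these segments are thus independent, each with mean at most $1+e^Kn|\mathcal E|$.

Now let $z$ be uniform. An equality $e_t(z)=e_s(z)$ with $s<t$ determines each of $z_t,\dots,z_{t+L-1}$ from an earlier symbol. For times $t$ in nonadjacent segments, these sets of positions are disjoint. Any $i$ segments include at least $i/2$ pairwise nonadjacent ones, so they all repeat with probability at most $(m^2/N)^{i/2}$. Summing over sets of segments, we obtain for large $L$
\[
\E_U\Xi^*\le\frac Nb\,\big(1+e^Kn|\mathcal E|\big)^M\big(1+e^Km/\sqrt N\big)^M\le N .
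\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely $\Xi^*\le N^2$ for all large $L$. Jensen's inequality then gives $\E_X\log\Xi\le2\ell$.

\emph{Step 3: conclusion.} Let $z^*$ attain $V^*=\max_zV_m(z)$. Then $V^*+\sum_jc_j-Kk(z^*)\le\log\Xi$. Inserting~\eqref{eq-wide} and taking expectations,
\[
\Big(1+\frac K{\epsilon\ell}\Big)\E_XV^*\le-M\,\E c_1+2\ell+\frac{2K}\epsilon+KMm^2N^{-\epsilon}.
\]
By Lemma~\ref{lem-inv}, $\E c_1$ converges to $-\E\log\big(\Prob(\osc_{[0,T]}S\le1+2\epsilon\,|\,W)+e^{-K}\big)$. By monotone convergence and Brownian scaling, this tends to $\phi(T/(1+2\epsilon)^2)$ as $K\to\infty$. With~\eqref{eq-blocks} and~\eqref{eq-score}, we get
\[
\liminf_{L\to\infty}\lambda\ell^2(\mathsf D(g)-D)\ge\frac1T\,\phi\Big(\frac T{(1+2\epsilon)^2}\Big).
\]
The right-hand side tends to $\gamma$ as $T\to\infty$ and then $\epsilon\to0$.

\mypar{Upper bound for source coding} We build a feasible type by conditioning the unsteered law, one segment at a time.

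\emph{Step 1: the cost of one segment.} For a segment of length $n$, let $A^\pm$ be the event that
\[
\max_{t\le n}|V_t|\le(\tfrac12-7\epsilon)\ell,\qquad\pm V_n\in[\epsilon\ell,3\epsilon\ell],\qquad u_t\notin\mathcal E\ \text{ for all }t\le n .
\]
Let $p^\pm(x^n)$ be its probability under the unsteered law given $x^n$. Put $p_*=\min\{p^+,p^-\}$ and $c_*=\min\{-\log p_*,\epsilon\ell\}$. We claim that
\begin{equation}\label{eq-segment}
\Prob(p_*<N^{-\epsilon})\text{ is negligible},\qquad\E c_*\to\phi_*(T).
\end{equation}

Let $j_0\le j\le\ell^{1/3}$, where $j_0$ is a large constant. Put $\Gamma_t=V_t\mp2\epsilon\ell t/n$ and steer with $\theta_t=-(j/\ell)\sgn\Gamma_{t-1}$. By~\eqref{eq-means}, Lemma~\ref{lem-drift} applies with $a=0$, $\mu=\kappa j/(2\ell)$ and $h=\epsilon\ell$. The segment is covered by $O(j)$ intervals of length $\lceil h/\mu\rceil$. If $\max_t|\Gamma_t|<\epsilon\ell$ and no $u_t$ lies in $\mathcal E$, then $A^\pm$ holds. Hence $A^\pm$ fails with steered probability at most $C_\alpha j^{-\alpha}$, for every $\alpha$.

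By Markov's inequality, outside a set of $x^n$ of probability $2C_\alpha j^{-\alpha}$, the steered conditional probability of $A^\pm$ is at least $\frac12$. For such $x^n$, the Cauchy--Schwarz inequality under the unsteered law gives
\[
\tfrac14\le p^\pm(x^n)\,\E\Big[\prod_{t\le n}(1+\theta_t\psi_t)^2\,\Big|\,x^n\Big]\le p^\pm(x^n)\,(1+j^2/\ell^2)^n\le p^\pm(x^n)\,e^{2Tj^2}.
\]
Thus $\Prob(-\log p_*>2Tj^2+\log4)\le C_\alpha j^{-\alpha}$. The choice $j=\ell^{1/3}$ proves the first claim in~\eqref{eq-segment}. Together with $c_*\le\ell$, the same tail bound shows that $\E c_*^2$ is bounded. The condition involving $\mathcal E$ changes $p^\pm$ by at most $n|\mathcal E|$ in mean. Lemma~\ref{lem-inv} and uniform integrability now prove the second claim.

\emph{Step 2: the type.} Call $x=x^m$ \emph{regular} if $p_*\ge N^{-\epsilon}$ in every segment. For regular $x$ we define a density $f_x$ as follows. At the start $s$ of a segment, select $A=A^-$ if $\Sigma_s\ge0$, and $A=A^+$ otherwise. Draw the seeds of the segment from the unsteered law given $x$, conditioned on $A$.

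Explicitly, let $p$ be the unsteered probability of $A$ given $x$, and let $h_t$ be the same probability given also the seeds up to time $t$. The conditional densities are $w(x_t,q(u_t))h_t/h_{t-1}$, defined arbitrarily on histories of density zero. Within the segment, the balance~\eqref{eq-balance} is
\begin{equation}\label{eq-inseg}
\Sigma_t=\Sigma_s+(V_t-V_s)+\log h_t-\log p .
\end{equation}
At the end of the segment $h_t=1$, and we have $0\le-\log p\le\epsilon\ell$. So the balance changes by an amount in $[-3\epsilon\ell,0]$ if $\Sigma_s\ge0$, and in $[\epsilon\ell,4\epsilon\ell]$ otherwise. By induction, $|\Sigma_s|\le4\epsilon\ell$ at all ends of segments.

Let $G_x$ be the set on which all selected events hold and $h_t\ge N^{-2\epsilon}$ at all times. Under $f_x$, the event $\{h_t<N^{-2\epsilon}\}$ has conditional probability at most $N^{-2\epsilon}/p\le N^{-\epsilon}$ given the earlier segments. Hence $\int_{G_x^c}f_x\le mN^{-\epsilon}$. On $G_x$, equation~\eqref{eq-inseg} gives
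\[
|\Sigma_t|\le4\epsilon\ell+(\tfrac12-7\epsilon)\ell+2\epsilon\ell=(\tfrac12-\epsilon)\ell,
\]
so $(f_x,G_x)$ is $\epsilon$-feasible.

\emph{Step 3: conclusion.} Let $\mathcal F$ be the event that $X^m$ is not regular, or that no path has its seeds in $G_X$. By~\eqref{eq-segment} and Theorem~\ref{thm-cover}, $\E_U\Prob_X(\mathcal F)$ is negligible. Apply Markov's inequality at the square root of this quantity. By the Borel--Cantelli lemma, $\Prob_X(\mathcal F)$ is almost surely negligible.

Outside $\mathcal F$, take a path with seeds in $G_X$. Its labels are $q(U_e)$, because none of its seeds lies in $\mathcal E$. Summing~\eqref{eq-inseg} over segments shows that its score is at least $-4\epsilon\ell$ minus the sum of the $M$ values of $c_*$. On $\mathcal F$ we use the bound $|V_m(z)|\le C\sum_t(\ell^2+X_t^2)$, which contributes a negligible amount by the Cauchy--Schwarz inequality. Therefore $-\E_XV^*\le M(\phi_*(T)+o(1))$. By~\eqref{eq-blocks} and~\eqref{eq-score},
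\[
\limsup_{L\to\infty}\lambda\ell^2(\mathsf D(g)-D)\le\phi_*(T)/T .
\]
Apply Lemma~\ref{lem-pin}, let $T\to\infty$, and then let $\epsilon\to0$. This completes the proof of part~1.

\mypar{Bounds for simulation} The lower bound follows from part~1 and~\eqref{eq-blocks}. For the upper bound the path must be uniformly distributed. We therefore replace conditioning by steering, which preserves both marginals.

\emph{Step 1: the type.} Let $a_i=(1-2^{-i})\ell/4$, and let $i_*$ be the largest integer with $4^{i_*}\le\sqrt\ell$. Let $f_x$ be given by~\eqref{eq-steer}, so that $\Sigma_t=V_t+\sum_{k\le t}\log(1+\theta_k\psi_k)$, with
\[
\theta_{t+1}=-\frac{4^i}\ell\,\sgn\Sigma_t,\qquad i=\max\{i'\le i_*:\ |\Sigma_t|\ge a_{i'}\}.
\]
By~\eqref{eq-means}, for large $L$ and each $0\le i\le i_*$, Lemma~\ref{lem-drift} applies to $\Sigma$ with $a=a_i$, $\mu=\kappa4^i/(2\ell)$ and $h=a_{i+1}-a_i=2^{-i-3}\ell$. Under the steered law we obtain
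\[
\Prob(|\Sigma_t|\ge a_{i+1})\le C_\alpha2^{-i\alpha}\qquad\text{for all }t\le m,\ 0\le i\le i_* .
\]
With $\alpha=5$ this gives $\E\theta_t^2\le C/\ell^2$. With $i=i_*$ it shows that $\Prob(\max_t|\Sigma_t|>\ell/4)$ is negligible. Since $\E\Sigma_m^2\le Cm^2$, we also have $\E|\Sigma_m|\le\ell$ for large $L$. By~\eqref{eq-means}, $-\E V_m\le\ell+Cm/\ell^2$. The computation behind~\eqref{eq-score} now gives
\begin{equation}\label{eq-H}
\int\Psi\le D+\frac C{\ell^2},\qquad\text{where}\quad\Psi(u^m)=\int\frac1m\sum_{t=1}^m(x_t-q(u_t))^2f_x(u^m)\,P^m(dx).
\end{equation}

Let $G_x$ be the set on which $\max_t|\Sigma_t|\le\ell/4$ and no $u_t$ lies in $\mathcal E$. The type $(f_x,G_x)$ is $\frac12$-feasible, and $\E_X\int_{G_X^c}f_X$ is negligible. Denote its count~\eqref{eq-Phi} by $\Phi_x$. By Theorem~\ref{thm-cover}, $\E_U\E_X(\Phi_X-1)^2$ is negligible. As before, $\E_X|\Phi_X-1|$ is then almost surely negligible.

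\emph{Step 2: the coupling.} Consider the measure
\[
\nu(dx,z)=\frac{1\{z\text{ generic}\}\,(f_x1_{G_x})(U_z)}{|\mathcal Z_m|\,\max\{1,\Phi_x\}}\,P^m(dx).
\]
Its first marginal is $\min\{1,\Phi_x\}P^m(dx)\le P^m(dx)$. Its second marginal is at most the uniform law, because $\int f_x(u^m)P^m(dx)\le1$. Adding the normalized product of the two marginal deficits turns $\nu$ into a coupling of $X^m$ with a uniform path. The added mass is at most $\E_X|\Phi_X-1|$. By~\eqref{eq-reduced} and the Cauchy--Schwarz inequality, it contributes negligible distortion.

The distortion under $\nu$ is at most $\bar\Psi=|\mathcal Z_m|^{-1}\sum_{z\text{ generic}}\Psi(U_z)$, and $\E_U\bar\Psi\le\int\Psi$. Jensen's inequality and the finite fourth moments of $P$ and $Q$ give $\int\Psi^2\le C$. Two paths without a common window have independent seeds, and at most a fraction $m^2/N$ of all pairs share a window. Hence $\mathrm{Var}\,\bar\Psi\le Cm^2/N$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely $\bar\Psi\le\int\Psi+\ell^{-3}$ for all large $L$. Combining this with~\eqref{eq-H} and~\eqref{eq-blocks} proves part~2. \hfill$\square$

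\section{Proof of the covering theorem for interval types}
\label{sec-cover}

We now prove Theorem~\ref{thm-cover}. Put $F=f1_G$ and assume that $r<L$.

\subsection{First moment}

In a uniform word, the subwords of length $r$ at two given positions agree with probability $b^{-r}$, even if they overlap. The fraction of nongeneric paths is thus at most $(m+L)^2b^{-r}$. A generic path has distinct windows, and hence independent seeds. It follows that
\begin{equation}\label{eq-first}
1-\int_{G^c}f-(m+L)^2b^{-r}\le\E_U\Phi\le1 .
\end{equation}

\subsection{Second moment}

Fix generic paths $z$ and $z'$. Let $I$ be the set of times $t$ at which $e_t(z')$ is a window of $z$. For $t\in I$ there is a unique shift $d(t)$ with $e_t(z')=e_{t+d(t)}(z)$. Nonzero shifts matter because the table is the same at all times.

\mypar{Structure of the overlap} Suppose that $t<t'$ belong to $I$ and $t'-t\le L-r$. Then the two windows of $z'$ have the $r$ symbols starting at $t'$ in common. This subword occurs in $z$ at position $t'+d(t)$ and at position $t'+d(t')$. Since $z$ is generic, $d(t)=d(t')$. Every time between $t$ and $t'$ then belongs to $I$, with the same shift.

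Let $I_i=[s_i,t_i]$, $i=1,\dots,k$, be the maximal intervals of $I$, in increasing order. We have shown that the shift is a constant $d_i$ on $I_i$, and that $s_{i+1}>t_i+L-r$. Call $(s_i,t_i,d_i)_{i\le k}$ the \emph{pattern} of $z'$. There are at most $m^{3k}$ patterns with $k$ intervals. Given $z$, a pattern determines $z'$ on the disjoint sets of positions $[s_i,t_i+L-r]$. The fraction of paths $z'$ with a given pattern is therefore at most
\begin{equation}\label{eq-pattern}
\prod_{i=1}^kb^{-(t_i-s_i+1)}\,b^r/N .
\end{equation}

\mypar{Contribution of one pattern} Feasibility on each $I_i$ gives
\[
F(u^m)\le\prod_{i=1}^kb^{t_i-s_i+1}N^{1-\epsilon}\prod_{t\notin I}f_t(u_t|u^{t-1}).
\]
The two paths involve at most $2m\le L^7$ seeds. Given $U_z$, the seeds of $z'$ at times outside $I$ are thus independent and uniform. Integrating them out from the last to the first, we get
\begin{equation}\label{eq-cond}
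\E_U[F(U_{z'})\,|\,U_z]\le\prod_{i=1}^kb^{t_i-s_i+1}N^{1-\epsilon}.
\end{equation}

\mypar{Summation over patterns} The lengths of the intervals cancel between~\eqref{eq-pattern} and~\eqref{eq-cond}. Put $\vartheta=m^3b^rN^{-\epsilon}$, which is negligible. For large $L$,
\[
\E_U\Phi^2\le\E_U\Phi\cdot\sum_{k\ge0}\vartheta^k\le\E_U\Phi+2\vartheta .
\]
Hence $\E_U(\Phi-1)^2\le1-\E_U\Phi+2\vartheta$, and~\eqref{eq-first} completes the proof. \hfill$\square$

\section{Properties of $\gamma$}
\label{sec-gamma}

This section proves~\eqref{eq-gamma-bounds} and Lemma~\ref{lem-pin}. Both rest on the following estimate.

\begin{lemma}\label{lem-tube}
For $a,T>0$ there is a function $\Theta(W)\ge0$ with $\E\Theta\le\pi^2\sigma^4T/(8a^2\sigma_2^2)$ such that, almost surely,
\[
-\log\Prob\Big(\max_{t\le T}|S_t-vt|<a\,\Big|\,W\Big)\le
\begin{cases}\Theta,&v=0,\\ 2\Theta+v^2T/\sigma_2^2,&v\in\mathbb R.\end{cases}
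\]
\end{lemma}

\begin{proof}
Put $\omega=\pi/(2a)$ and $\beta(y)=-\sigma^2\omega\tan(\omega y)$. Let $\Upsilon$ solve $d\Upsilon=\beta(\Upsilon)dt+dS$ with $\Upsilon_0=0$, up to its exit from $(-a,a)$. By It\^o's formula, the nonnegative process $-\log\cos(\omega\Upsilon_t)$, which starts at zero, has drift $\frac12\sigma^2\omega^2(1-\tan^2(\omega\Upsilon_t))$. Stopping near $\pm a$ and taking expectations shows that $\Upsilon$ never exits, and that $\E\int_0^T\tan^2(\omega\Upsilon_t)dt\le T$. Define
\[
\Theta=\frac1{2\sigma_2^2}\,\E\Big[\int_0^T\beta(\Upsilon_t)^2dt\,\Big|\,W\Big].
\]

Now condition on $W$ and add the adapted drift $(\beta(\Upsilon_t)+v)/\sigma_2$ to $W'$. This turns $S_t-vt$ into $\Upsilon_t$, so the new law is concentrated on the event in the statement. Its relative entropy with respect to Wiener measure is therefore at least the left-hand side. That relative entropy is at most half the expected integral of the squared drift, by F\"ollmer's inequality; see~\cite{Lehec}. Both bounds follow.
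\end{proof}

\begin{proposition}
The limit in~\eqref{eq-gamma} exists, equals $\sup_T\phi(T)/T$, and satisfies~\eqref{eq-gamma-bounds}.
\end{proposition}

\begin{proof}
If the oscillation on $[0,T+T']$ is at most one, so are the oscillations on $[0,T]$ and on $[T,T+T']$. These two events are independent given $W$. Thus $\phi$ is nonnegative and superadditive, which proves the first two claims. Lemma~\ref{lem-tube} with $a=\frac12$ and $v=0$ gives the upper bound.

By Jensen's inequality, $\phi(T)\ge-\log\Prob(\osc_{[0,T]}S\le1)$. For $\delta>0$, a path of oscillation at most one stays in one of $O(1/\delta)$ fixed intervals of length $1+\delta$. The process $S$ is a Brownian motion with variance $\sigma^2$ per unit time, so it stays in such an interval with probability at most $C\exp(-\pi^2\sigma^2T/(2(1+\delta)^2))$. Letting $T\to\infty$ and $\delta\to0$ gives the lower bound.
\end{proof}

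\mypar{Proof of Lemma~\ref{lem-pin}} Put $a=1-18\epsilon$ and condition on $W$. Let $p$ be the conditional probability that $\osc_{[1,T-1]}S\le a$. By scaling, $-\E\log p=\phi((T-2)/a^2)\le\gamma T/a^2$. On this event, the midpoint $y$ of the range of $S_t-S_1$ over $[1,T-1]$ lies in $[-a/2,a/2]$. Divide that interval into at most $2/\epsilon$ cells of length at most $\epsilon$. One cell, with center $y_0=y_0(W)$, carries conditional probability at least $p\epsilon/2$.

We impose three requirements in turn:
\begin{enumerate}
\item on $[0,1]$, $|S_t+y_0t|<\epsilon/2$;
\item on $[1,T-1]$, the oscillation is at most $a$ and $|y-y_0|\le\epsilon/2$;
\item on $[T-1,T]$, $S$ stays within $\epsilon/2$ of the line from $S_{T-1}$ to $\pm2\epsilon$.
\end{enumerate}
Together they give $\max|S|\le a/2+3\epsilon/2\le\frac12-7\epsilon$ and $\pm S_T\in[\epsilon,3\epsilon]$, so that $S\in\mathcal A^\pm$. Both lines have slope at most one in absolute value. By Lemma~\ref{lem-tube}, the negative logarithms of the conditional probabilities of the first and third requirements are bounded, uniformly over such slopes, by functions of $W$ whose means depend only on $\epsilon$, $\sigma_1$ and $\sigma_2$. The claim follows from the independence of the increments of $W'$. \hfill$\square$

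\section{Conclusion}
\label{sec-concl}

A single randomly shuffled table, used at every time step, achieves the distortion-rate function in source coding and in rate-constrained simulation. This settles the question raised in~\cite{MGL} for squared error and i.i.d.\ sources with an exponential moment. The gap is of order $1/\log^2N$ in both problems, and for source coding we identified its constant. The argument resembles the comparison of entropy and cost in~\cite{BMV}, but applies to all subintervals of the horizon.

Three questions remain. We have no closed form for $\gamma$ when $\sigma_1>0$. We have not determined the leading constant for simulation. Finally, our hashed tables use polynomials of high degree, and the theorem does not cover the much cheaper multiplicative hashes of~\cite{QTIP},~\cite{Balin}.

\section*{Appendix}

\subsection*{A. The test channel and the tables}

\mypar{Proof of Lemma~\ref{lem-psi}} Under $\Pi$, replacing $Y$ by $\E[X|Y]$ does not increase the mutual information, and it lowers the distortion unless $Y=\E[X|Y]$. By the definition of $D$, we must have $Y=\E[X|Y]$. Jensen's inequality then gives $\E e^{c|Y|}\le\E e^{c|X|}$. It also gives $0\le-\log\Lambda(x)\le\lambda\int(x-y)^2Q(dy)$, which proves the bound on $\xi$.

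Since $R>0$, neither $P$ nor $Q$ is a point mass. Choose disjoint compact intervals $I_1,I_2$ of positive $P$-measure, with $I_1$ to the left of $I_2$, and put $\varphi_1=1_{I_2}/P(I_2)-1_{I_1}/P(I_1)$. Then $\int\varphi_1dP=0$ and $\int x\varphi_1dP>0$. Define $\varphi_2$ from $Q$ in the same way. Because $w\ge e^{-\lambda(x-y)^2}$, the function
\[
\psi(x,y)=c_0\,\varphi_1(x)\varphi_2(y)/w(x,y)
\]
satisfies $|\psi|\le1$ for a small $c_0>0$. Both integrals of $\psi w$ vanish. Apart from $2\lambda xy$, each term of $\xi$ depends on one variable only. Hence $\kappa=2\lambda c_0\int x\varphi_1dP\int y\varphi_2dQ>0$. If $\sigma_2$ were zero, $\xi$ would be a function of $X$, and $\kappa$ would vanish. \hfill$\square$

\mypar{Proof of Lemma~\ref{lem-reduce}} The exponential moment of $Q$ gives $|q(u)|\le C(1-\log\min\{u,1-u\})$. Thus $\|g_L\|_\infty\le C\ell$. Write $\tau=\tau_L$. Let $\mathcal E$ consist of the points outside $(2\tau,1-2\tau)$, together with the points inside it at which $q(u+\tau)-q(u-\tau)>\sqrt\tau$. We have
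\[
\int_{2\tau}^{1-2\tau}\big(q(u+\tau)-q(u-\tau)\big)du=\int_{1-3\tau}^{1-\tau}q-\int_\tau^{3\tau}q\le C\tau\log(1/\tau).
\]
By Markov's inequality, $|\mathcal E|\le C\sqrt\tau\log(1/\tau)$, which is negligible. Put $\hat g_L(e)=q(U_e)$ if $U_e\notin\mathcal E$, and $\hat g_L(e)=g_L(e)$ otherwise. In the first case both $q(U_e)$ and $q(U'_e)$ lie between $q(U_e-\tau)$ and $q(U_e+\tau)$, so they differ by at most $\sqrt\tau$. \hfill$\square$

\subsection*{B. Estimates for random walks}

\mypar{Proof of Lemma~\ref{lem-inv}} Split each increment $\xi(X_t,Y_t)$ into its conditional mean given $X_t$ and the remainder. Write $V^{(\ell)}=V'+V''$ accordingly. By Donsker's theorem, $V'$ converges in law to $\sigma_1W$.

Given the source sequence, the remainders are independent and centered. By the strong law of large numbers, for almost every source sequence their average variance tends to $\sigma_2^2$ and Lindeberg's condition holds. The invariance principle for independent summands~\cite{Prokhorov} shows that the conditional law $\nu_\ell$ of $V''$ converges almost surely to the law $\nu$ of $\sigma_2W'$.

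Since $\nu$ is deterministic, the pair $(V',\nu_\ell)$ converges in law to $(\sigma_1W,\nu)$. The map $(v,\nu')\mapsto\nu'(\mathcal A_i-v)$ is continuous at $(v,\nu)$ whenever $\nu(\partial\mathcal A_i-v)=0$. By Fubini's theorem this holds almost surely at $v=\sigma_1W$. The continuous mapping theorem completes the proof. \hfill$\square$

\mypar{Proof of Lemma~\ref{lem-drift}} Let $\mathcal M$ be the martingale part of $\Gamma$, and let $C_1$ bound the conditional first absolute moments of the increments. Put $h_0=2(C_1+1)$, $k=\lceil h/\mu\rceil\le2h/\mu$ and $t_1=\max I$.

Suppose that $\Gamma_t\ge a+h$ for some $t\in I$, and let $s<t$ be the last time before $t$ with $\Gamma_s\le a$. Then
\[
h\le\Gamma_t-\Gamma_s\le\mathcal M_t-\mathcal M_s+C_1-\mu(t-s-1),
\]
so $\mathcal M_t-\mathcal M_s\ge h/2+\mu(t-s)$. Let $i\ge0$ be the smallest integer with $t-s\le2^ik$. Then $\mathcal M$ oscillates by at least $2^{i-1}h$ over the nonnegative times in $[t_1-2^{i+1}k,t_1]$. By the Burkholder--Davis--Gundy inequality with exponent $2\alpha$, this has probability at most
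\[
C_\alpha\frac{(2^ik)^\alpha}{(2^ih)^{2\alpha}}\le C_\alpha2^{-i\alpha}(\mu h)^{-\alpha}.
\]
Summing over $i$, and repeating the argument for $-\Gamma$, proves the lemma. \hfill$\square$

\end{document}
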